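\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\fr}{\operatorname{FillRad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp bounds between Hausdorff and Gromov--Hausdorff distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
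Let $X$ be a subset of a connected, closed Riemannian $n$-manifold $M$ with convexity radius $\rho(M)$. Adams, Frick, Majhi, and McBride proved that $\dgh(X,M)\ge\min\{\frac12\dH(X,M),\frac16\rho(M)\}$. We raise the two constants to $\frac{n+1}{2n}$ and $\frac{n+1}{3n+1}$ under the same hypotheses. Using curvature bounds, we then prove an inequality for pairs of subsets that is sharp in constant curvature. It follows that, as $X$ becomes dense, the optimal constant in front of $\dH(X,M)$ is $\sqrt{(n+1)/(2n)}$ for every $M$. On round spheres we also find the optimal density threshold in every dimension, and we compute the Gromov--Hausdorff distance from $S^n$ to the complement of any ball of radius at most $\arccos(-\frac1{n+1})$. The lower bounds combine centers of mass, a theorem of Hopf type, and a common generalization of the inequalities of Jung and Kirszbraun. The matching upper bounds come from one explicit discontinuous map.
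\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a metric space $M$ always satisfies $\dgh(X,M)\le\dH(X,M)$. This paper asks how much smaller the left side can be when $M$ is a manifold. Throughout, $M$ is a connected, closed Riemannian $n$-manifold with convexity radius $\rho(M)$, all subsets are nonempty and carry the restricted metric, and
\[
h_X=\dH(X,M),\qquad \alpha_n=\sqrt{\tfrac{n+1}{2n}},\qquad \zeta_n=\arccos\left(-\tfrac1{n+1}\right).
\]

The main theorem of Adams, Frick, Majhi, and McBride~\cite[Theorem~1]{AFMM} states that
\begin{equation}\label{eq:old1}
\dgh(X,Y)\ge\min\left\{\tfrac12h_X-h_Y,\ \tfrac16\rho(M)-\tfrac23h_Y\right\}
\end{equation}
for all $X,Y\subseteq M$. When the sectional curvatures are at most $\kappa$, they also prove~\cite[Theorem~4]{AFMM}
\begin{equation}\label{eq:old4}
\dgh(X,Y)\ge\min\left\{\alpha(n,\kappa)h_X-h_Y,\ \frac{\alpha(n,\kappa)\tau'-2h_Y}{2\alpha(n,\kappa)+2}\right\}.
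\end{equation}
Here $\alpha(n,\kappa)=\alpha_n$ and $\tau'=\rho(M)$ if $\kappa\le0$. If $\kappa>0$, then $\alpha(n,\kappa)=\alpha_n\frac{\sin t}{t}$ with $t=\frac\pi2\sqrt{\kappa/(\kappa+1)}$, and $\tau'=\min\{\rho(M),\frac{\pi}{2\sqrt{\kappa+1}}\}$. They ask whether $\alpha(n,\kappa)$ is optimal~\cite[Question~1]{AFMM}.

Later work has settled the one-dimensional case and changed the ambient space. Adams, Majhi, Manin, Virk, and Zava~\cite{AMMVZ} treat metric graphs. For the circle they show that $\dgh(X,S^1)=h_X$ whenever $\dgh(X,S^1)<\frac\pi3$, and that $\frac\pi3$ is optimal. Adams et al.~\cite{ABF} give lower bounds in finite-dimensional normed spaces in terms of Jung constants, and Brahme and Ott~\cite{BO} treat Euclidean submanifolds with the extrinsic metric. To our knowledge, \eqref{eq:old1}, \eqref{eq:old4}, and the filling radius bound~\cite[Theorem~3]{AFMM} have remained the best estimates for closed Riemannian manifolds of dimension $n\ge2$, and none of their constants was known to be sharp there.

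Our first result improves both constants in~\eqref{eq:old1} with no further assumption.

\begin{mainthm}\label{thm:1}
For any $X,Y\subseteq M$, we have
\begin{enumerate}[(a)]
\item $\dgh(X,M)\ge\min\left\{\frac{n+1}{2n}h_X,\ \frac{n+1}{3n+1}\rho(M)\right\}$,
\item $\dgh(X,Y)\ge\min\left\{\frac{n+1}{2n}h_X-h_Y,\ \frac{n+1}{3n+1}\rho(M)-h_Y\right\}$, and
\item $\dgh(X,Y)\ge\min\left\{\frac{n+1}{2n}h_X-h_Y,\ \frac12\rho(M)-h_Y,\ \frac{(n+1)\fr(M)-2nh_Y}{3n+1}\right\}$.
\end{enumerate}
\end{mainthm}

So the density threshold in~\eqref{eq:old1} is more than doubled. Part (c) strengthens~\cite[Theorem~3]{AFMM}.

The sharp inequality is not linear. Let $J_\kappa(r)$ be half the edge length of a regular $n$-simplex of circumradius $r$ in the model space of curvature $\kappa$. Thus
\[
J_0(r)=\alpha_nr,\qquad J_1(r)=\arcsin(\alpha_n\sin r),\qquad J_{-1}(r)=\operatorname{arsinh}(\alpha_n\sinh r).
\]
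For $\kappa>0$ we let $J_\kappa$ be constant beyond $\frac{\pi}{2\sqrt\kappa}$, and for $\kappa\le0$ we read $\frac{\pi}{2\sqrt\kappa}$ as $\infty$. Put $\tau=\min\{\rho(M),\frac{\pi}{2\sqrt\kappa}\}$, and define
\[
T=J_\kappa(r_0),\qquad\text{where } r_0+J_\kappa(r_0)=\tau .
\]
One always has $\frac13\tau<T\le\frac12\tau$.

\begin{mainthm}\label{thm:2}
Suppose the sectional curvatures of $M$ lie in $[k,\kappa]$. For any $X,Y\subseteq M$, we have
\[
\dgh(X,Y)\ge\min\left\{J_\kappa(h_X)-J_k(h_Y),\ T-h_Y\right\}.
\]
\end{mainthm}

We encourage reading Theorem~\ref{thm:2} as a stability statement for the covering radius. In a flat manifold it gives $\dgh(X,Y)\ge\alpha_n|h_X-h_Y|$ for dense subsets, whereas \eqref{eq:old4} says nothing unless $h_Y<\alpha_nh_X$. Theorem~\ref{thm:2} implies~\eqref{eq:old4}, at least doubles its threshold when $Y=M$, and removes its loss in positive curvature for dense subsets (Remark~\ref{rem:compare}). The next theorem shows that the constant $\alpha_n$ cannot be improved in any manifold.

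\begin{mainthm}\label{thm:3}
Let $n\ge2$ and $p\in M$, and let $X_h=M\setminus B(p;h)$ for $0<h<\rho(M)$, so that $\dH(X_h,M)=h$.
\begin{enumerate}[(a)]
\item If $M$ has constant curvature $\kappa$, then $\dgh(X_h,M)\le J_\kappa(h)$, with equality if $J_\kappa(h)\le T$.
\item For arbitrary $M$, we have $\dgh(X_h,M)=\alpha_nh+O(h^3)$ as $h\to0$.
\end{enumerate}
\end{mainthm}

Together, Theorems~\ref{thm:2} and~\ref{thm:3} answer~\cite[Question~1]{AFMM}: for every $M$,
\[
\lim_{h\to0}\ \inf\left\{\frac{\dgh(X,M)}{\dH(X,M)}\ :\ 0<\dH(X,M)\le h\right\}=\sqrt{\frac{n+1}{2n}}.
\]
In particular, the equality $\dgh=\dH$, which holds for dense subsets of the circle, fails for arbitrarily dense subsets of every closed manifold of dimension at least two.

On the unit sphere with its geodesic metric, we obtain the optimal threshold as well.

\begin{mainthm}\label{thm:4}
Let $n\ge1$.
\begin{enumerate}[(a)]
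\item For any $X,Y\subseteq S^n$, we have $\dgh(X,Y)\ge\min\left\{J_1(h_X)-J_1(h_Y),\ \frac12\zeta_n-h_Y\right\}$.
\item For $0<h\le\zeta_n$, we have $\dgh(S^n\setminus B(p;h),S^n)=\min\left\{J_1(h),\ \frac12\zeta_n\right\}$.
\end{enumerate}
\end{mainthm}

Hence for each $h\le\zeta_n$, the least value of $\dgh(X,S^n)$ among subsets with $\dH(X,S^n)=h$ is exactly $\min\{J_1(h),\frac12\zeta_n\}$. For example, a closed hemisphere is at distance $\frac12\zeta_n$ from $S^n$. The case $n=1$ recovers the threshold $\frac\pi3$ of~\cite{AMMVZ}.

Our lower bounds replace a correspondence by a continuous map $F\colon M\to M$, show that $F$ is onto, and estimate the distance from its values to $X$. The same outline is used for normed spaces in~\cite[Section~3]{ABF}. The new ingredients are the use of Hopf's coincidence theorem to get surjectivity, the inequality of Lemma~\ref{lem:JK}, and the map of Lemma~\ref{lem:fold}, which supplies all of our upper bounds.

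Section~\ref{sec:background} collects background. Section~\ref{sec:free} proves Theorem~\ref{thm:1}, and Section~\ref{sec:JK} proves Theorem~\ref{thm:2}. In Section~\ref{sec:sharp} we construct correspondences and prove Theorem~\ref{thm:3}. Section~\ref{sec:sphere} treats spheres, and Section~\ref{sec:conclusion} lists open questions.

\section{Background and notation}\label{sec:background}

\subsection*{Correspondences}
We write $B(x;r)$ for an open ball. The Gromov--Hausdorff distance is half the infimal distortion of a correspondence~\cite{BBI}. We use the following consequence for upper bounds.

\begin{lemma}\label{lem:corr}
Let $Z=A\cup X$ be a metric space. If $f\colon A\to X$ satisfies $d(a,f(a))\le D$ and $|d(f(a),f(a'))-d(a,a')|\le D$ for all $a,a'\in A$, then $\dgh(X,Z)\le\frac12D$.
\end{lemma}

\begin{proof}
The graph of $f$ together with the diagonal of $X$ is a correspondence between $Z$ and $X$. Its distortion is at most $D$, since $|d(f(a),x)-d(a,x)|\le d(a,f(a))$.
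\end{proof}

\subsection*{Convex hulls}
The next lemma is standard.

\begin{lemma}\label{lem:cara}
If the convex hull of a set of unit vectors in $\R^N$ contains $0$, then two of the vectors have inner product at most $-\frac1N$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, some convex combination $\sum\mu_i\omega_i$ of at most $N+1$ of the vectors vanishes. Then $q=\sum\mu_i^2$ lies in $[\frac1{N+1},1)$. If all inner products exceeded $-\frac1N$, we would get $0=|\sum\mu_i\omega_i|^2>q-\frac{1-q}N\ge0$.
\end{proof}

\subsection*{Convexity radius and centers of mass}
Balls of radius at most $\rho=\rho(M)$ are geodesically convex. The convexity radius is at most half the injectivity radius $\inj(M)$, and at most the focal radius; see~\cite{Dibble}. The second fact implies that along geodesics in $B(x;\rho)$ the function $d(x,\cdot)$ is convex and $d(x,\cdot)^2$ is strictly convex. We write $\log_z$ for the inverse of $\exp_z$ on $B(z;\rho)$. We need the following form of the Riemannian center of mass~\cite{Karcher}.

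\begin{lemma}\label{lem:center}
Fix $x_1,\dots,x_m\in M$ and $D<\rho$. Consider probability vectors $\lambda$ for which the set $S_\lambda=\{x_i:\lambda_i>0\}$ has diameter at most $D$. For each such $\lambda$ there is a unique point $z$ at distance less than $\rho$ from every point of $S_\lambda$ with $\sum_{\lambda_i>0}\lambda_i\log_zx_i=0$. It is within $D$ of every point of $S_\lambda$, and it depends continuously on $\lambda$.
\end{lemma}

\begin{proof}
The function $E=\frac12\sum\lambda_id(x_i,\cdot)^2$ is strictly convex on the convex set $\bigcap_{x\in S_\lambda}B(x;\rho)$, with gradient $-V$, where $V(z)=\sum\lambda_i\log_zx_i$. So $V$ has at most one zero there. Let $z$ minimize $E$ on the intersection of the closed $D$-balls about the points of $S_\lambda$. This intersection is convex and contains $S_\lambda$, so $\ip{V(z)}{\log_zx}\le0$ for all $x\in S_\lambda$. Averaging gives $|V(z)|^2\le0$.

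If $\lambda^j\to\lambda$, then $S_\lambda\subseteq S_{\lambda^j}$ for large $j$. Any limit point of the corresponding centers is thus within $D$ of every point of $S_\lambda$ and is a zero of $V$. Continuity follows from uniqueness.
\end{proof}

\subsection*{Comparison geometry}
Let $\sn_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. Put $\cs_\kappa=\sn_\kappa'$ and $\ct_\kappa=\cs_\kappa/\sn_\kappa$. In the model space of curvature $\kappa$, a hinge with sides $a,b$ and angle $\theta$ has third side $d$ given by
\begin{equation}\label{eq:cos}
\sn_\kappa^2\tfrac d2=\sn_\kappa^2\tfrac{a-b}2+\sn_\kappa a\,\sn_\kappa b\,\sin^2\tfrac\theta2 .
\end{equation}
Consider a hinge of minimizing geodesics in $M$. If the curvature is at least $k$, then the distance between its endpoints is at most the model value for $k$ (Toponogov). If the curvature is at most $\kappa$ and $a,b<\tau$, then this distance is at least the model value for $\kappa$ (Rauch's theorem, applied in the convex ball of radius $\tau$ about the vertex). See~\cite{CE}.

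For $0\le r\le\frac{\pi}{2\sqrt\kappa}$, the function $J_\kappa$ is defined by
\[
\sn_\kappa J_\kappa(r)=\alpha_n\sn_\kappa r .
\]
It is the function in Dekster's version of Jung's theorem~\cite{Dekster}. On this range it is strictly increasing and $1$-Lipschitz, and $\frac r2<J_\kappa(r)\le r$ for $r>0$. Also $J_\kappa(r)=\alpha_nr+O(r^3)$, and $J_\kappa(r)\ge\alpha_nr$ if $\kappa\le0$.

\subsection*{Hopf's theorem and the filling radius}
Hopf~\cite{Hopf} extended the Borsuk--Ulam theorem to closed Riemannian manifolds. The following variant is a special case of a theorem of Akopyan, Karasev, and Volovikov~\cite[Theorem~4.1]{AKV}. Appendix~\ref{app} contains a proof.

\begin{lemma}\label{lem:hopf}
If $F\colon M\to M$ is continuous and not onto, and $0<\ell<\inj(M)$, then there are $p,q\in M$ with $d(p,q)=\ell$ and $F(p)=F(q)$.
\end{lemma}

Let $\iota\colon M\to L^\infty(M)$ be the isometric embedding $\iota(p)=d(p,\cdot)$. Gromov's filling radius $\fr(M)$ is the infimum of those $r$ for which $\iota$ sends the $\Z/2$ fundamental class to zero in the open $r$-neighborhood of $\iota(M)$~\cite{Gromov}.

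\section{A bound in manifolds, without curvature assumptions}\label{sec:free}

All of our lower bounds start from the same data. Fix $u>\dgh(X,Y)$ and $s>h_Y$. Choose $y_1,\dots,y_m\in Y$ so that the balls $B(y_i;s)$ cover $M$, and a partition of unity $(\lambda_i)$ subordinate to this cover. A correspondence of distortion less than $2u$ provides $x_1,\dots,x_m\in X$ with
\begin{equation}\label{eq:dis}
|d(x_i,x_j)-d(y_i,y_j)|\le2u\qquad\text{for all }i,j.
\end{equation}
Call $i$, $x_i$, and $y_i$ \emph{active at $p$} if $\lambda_i(p)>0$. The $x_i$ that are active at $p$ form a set of diameter at most $2(u+s)$.

If $2(u+s)<\rho(M)$, then Lemma~\ref{lem:center} gives a continuous map $F\colon M\to M$ that sends $p$ to the center of the $x_i$ with weights $\lambda_i(p)$. Let $r(p)$ be the distance from $F(p)$ to the nearest $x_i$ active at $p$. If $r(p)>0$, let $\omega_i$ be the unit vector at $F(p)$ pointing to an active $x_i$. By the definition of the center, $0$ lies in the convex hull of these $\omega_i$.

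\begin{proposition}\label{prop:onto}
Suppose $2(u+s)<\rho(M)$ and $r(p)\le R$ for all $p$. If either
\[
\text{\rm(i)}\ \ u+s+R<\tfrac12\inj(M)\qquad\text{or}\qquad\text{\rm(ii)}\ \ s\le u+R<\fr(M),
\]
then $h_X\le R$.
\end{proposition}

\begin{proof}
Every value of $F$ is within $R$ of $X$, so it suffices to show that $F$ is onto.

(i) Suppose $F(p)=F(q)$. There are $i$ active at $p$ and $j$ active at $q$ with $d(x_i,x_j)\le2R$. By~\eqref{eq:dis}, $d(p,q)\le2(s+u+R)$. Applying Lemma~\ref{lem:hopf} with $2(s+u+R)<\ell<\inj(M)$ shows that $F$ is onto.

(ii) Define a $1$-Lipschitz map $G\colon M\to L^\infty(M)$ by
\[
G(z)=\min_j\bigl(d(z,x_j)+u+d(y_j,\cdot)\bigr).
\]
By~\eqref{eq:dis}, $\|G(x_i)-\iota(y_i)\|\le u$. Given $p$, choose $i$ active at $p$ with $d(F(p),x_i)\le R$. Both $G(F(p))$ and $\iota(p)$ are within $u+R$ of $\iota(y_i)$. Hence the straight-line homotopy from $\iota$ to $G\circ F$ stays in the open $t$-neighborhood $N$ of $\iota(M)$, where we fix $u+R<t<\fr(M)$. If $F$ missed a point $z$, then $G\circ F\colon M\to N$ would factor through $U=G^{-1}(N)\setminus\{z\}$. This is a proper open subset of $M$, so $H_n(U;\Z/2)=0$. Then $\iota$ would kill the fundamental class in $N$, contradicting $t<\fr(M)$.
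\end{proof}

The estimate of $r(p)$ below is a Riemannian analogue of Bohnenblust's bound $\frac n{n+1}$ for Jung constants of normed spaces~\cite{Bohnenblust}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose $2(u+s)<\rho(M)$, let $z=F(p)$, and assume $r(p)>0$. By Lemma~\ref{lem:cara} there are active $i,j$ with $\ip{\omega_i}{\omega_j}\le-\frac1n$. The geodesic from $z$ to $x_i$ lies in $B(x_j;\rho(M))$. There $d(x_j,\cdot)$ is convex, and its gradient at $z$ is $-\omega_j$. Therefore
\[
2(u+s)\ge d(x_i,x_j)\ge d(z,x_j)-d(z,x_i)\ip{\omega_i}{\omega_j}\ge\left(1+\tfrac1n\right)r(p).
\]
So $r(p)\le R:=\frac{2n}{n+1}(u+s)$ for all $p$.

For (b), we may assume $\dgh(X,Y)+h_Y<\frac{n+1}{3n+1}\rho(M)$. Choose $u$ and $s$ with $u+s<\frac{n+1}{3n+1}\rho(M)$. Then $2(u+s)<\rho(M)$, and $u+s+R=\frac{3n+1}{n+1}(u+s)<\rho(M)\le\frac12\inj(M)$. Proposition~\ref{prop:onto}(i) gives $h_X\le R$. Letting $u\to\dgh(X,Y)$ and $s\to h_Y$ yields $\dgh(X,Y)\ge\frac{n+1}{2n}h_X-h_Y$. Part (a) is the case $Y=M$.

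For (c), we may assume that $\dgh(X,Y)$ is less than the last two terms of the minimum. For $u,s$ close to $\dgh(X,Y),h_Y$ we then have $2(u+s)<\rho(M)$ and
\[
s\le u+R=\tfrac{(3n+1)u+2ns}{n+1}<\fr(M).
\]
We conclude as before, using Proposition~\ref{prop:onto}(ii).
\end{proof}

\section{The optimal constant via a Jung--Kirszbraun inequality}\label{sec:JK}

Jung's theorem bounds the radius of a set by its diameter. Kirszbraun's theorem says that the radius does not grow under a map that does not increase distances; see~\cite{LS} for a version with curvature bounds. Both are classically proved by averaging squared distances. The following lemma runs the two arguments at once: $s\to0$ corresponds to Jung's theorem, and $u\to0$ with $k=\kappa$ to Kirszbraun's.

\begin{lemma}\label{lem:JK}
Let $M$ have curvature at least $k$, let $\kappa\ge k$, and let $u,s>0$ satisfy $u+s<\frac\pi{2\sqrt\kappa}$. Let $(\mu_i)$ be a probability vector with at most $n+1$ entries. Let $y_i\in B(p;s)$ and $x_i\in M$ satisfy $d(x_i,x_j)\le d(y_i,y_j)+2u$. If $0\le r\le\frac\pi{2\sqrt\kappa}$ and
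\begin{equation}\label{eq:spread}
\sn_\kappa^2r\le2\sum_{i,j}\mu_i\mu_j\sn_\kappa^2\tfrac{d(x_i,x_j)}2,
\end{equation}
then $J_\kappa(r)\le J_k(s)+u$.
\end{lemma}

\begin{proof}
Put $t_{ij}=\sn_k^2\frac{d(y_i,y_j)}2\in[0,\sn_k^2s]$. We first show that
\begin{equation}\label{eq:var}
2\sum_{i,j}\mu_i\mu_jt_{ij}\le\sn_k^2s.
\end{equation}
Write $y_i=\exp_p(s_iv_i)$ with $s_i=d(p,y_i)$ and $|v_i|=1$. If $k\ne0$, Toponogov's theorem and~\eqref{eq:cos} give
\[
2t_{ij}\le\frac{1-\cs_ks_i\,\cs_ks_j}{k}-\sn_ks_i\,\sn_ks_j\,\ip{v_i}{v_j}.
\]
So the left side of~\eqref{eq:var} is at most
\[
\frac{1-(\sum\mu_i\cs_ks_i)^2}k-\Bigl|\sum\mu_i\sn_k(s_i)v_i\Bigr|^2\le\frac{1-\cs_k^2s}k=\sn_k^2s .
\]
If $k=0$, it is at most $\sum\mu_is_i^2-|\sum\mu_is_iv_i|^2\le s^2$. This proves~\eqref{eq:var}.

Next define $\Psi$ on $[0,\sn_k^2s]$ by $\Psi(\sn_k^2a)=\sn_\kappa^2(a+u)$ for $0\le a\le s$. For $a>0$,
\[
\Psi'(\sn_k^2a)=\frac{\sn_\kappa(2a+2u)}{\sn_k(2a)}>0 .
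\]
This quotient is nonincreasing in $a$, because $\ct_\kappa(2a+2u)\le\ct_\kappa(2a)\le\ct_k(2a)$. Thus $\Psi$ is nonnegative, increasing, and concave. By hypothesis, $\sn_\kappa^2\frac{d(x_i,x_j)}2\le\Psi(t_{ij})$.

For $i\ne j$, let $w_{ij}=2\alpha_n^2\mu_i\mu_j$. These weights sum to $\frac{n+1}n(1-\sum\mu_i^2)\le1$. We apply Jensen's inequality, placing the remaining weight at $0$, where $\Psi\ge0$. Together with \eqref{eq:spread} and~\eqref{eq:var}, this gives
\[
\sn_\kappa^2J_\kappa(r)=\alpha_n^2\sn_\kappa^2r\le\sum_{i\ne j}w_{ij}\Psi(t_{ij})\le\Psi\Bigl(\sum_{i\ne j}w_{ij}t_{ij}\Bigr)\le\Psi(\alpha_n^2\sn_k^2s)=\sn_\kappa^2(J_k(s)+u).
\]
Both $J_\kappa(r)$ and $J_k(s)+u$ lie in $[0,\frac\pi{2\sqrt\kappa}]$, where $\sn_\kappa$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume $\dgh(X,Y)+h_Y<T$. Choose $u>\dgh(X,Y)$ and $s>h_Y$ with $u+s<T$. Then $2(u+s)<\tau\le\rho(M)$, so the map $F$ of Section~\ref{sec:free} is defined. Since $J_k(s)+u\le s+u<J_\kappa(r_0)$, there is $R<r_0$ with $J_\kappa(R)=J_k(s)+u$.

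We claim that $r(p)\le R$ for every $p$. Assume $r(p)>0$. By Carath\'eodory's theorem, there is a probability vector $(\mu_i)$ on at most $n+1$ active indices with $\sum\mu_i\omega_i=0$. Each distance $d(F(p),x_i)$ lies in $[r(p),\tau)$. So Rauch's theorem and~\eqref{eq:cos} give
\[
2\sn_\kappa^2\tfrac{d(x_i,x_j)}2\ge\bigl(1-\ip{\omega_i}{\omega_j}\bigr)\sn_\kappa^2r(p).
\]
Averaging with the weights $\mu_i\mu_j$ yields~\eqref{eq:spread} with $r=r(p)$. Lemma~\ref{lem:JK} gives $J_\kappa(r(p))\le J_\kappa(R)$, which proves the claim.

Now $u+s+R<T+r_0=\tau\le\frac12\inj(M)$. By Proposition~\ref{prop:onto}(i) we have $h_X\le R$, and so $J_\kappa(h_X)\le J_k(s)+u$. Let $u\to\dgh(X,Y)$ and $s\to h_Y$.
\end{proof}

\begin{corollary}\label{cor:lip}
If $M$ has constant curvature $\kappa$ and $h_X,h_Y\le T$, then
\[
\dgh(X,Y)\ge|J_\kappa(h_X)-J_\kappa(h_Y)|.
\]
In particular, two such subsets that are isometric have the same Hausdorff distance to $M$.
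\end{corollary}

\begin{proof}
Say $h_X\ge h_Y$. Then $J_\kappa(h_X)-J_\kappa(h_Y)\le h_X-h_Y\le T-h_Y$, so the first term in Theorem~\ref{thm:2} is the minimum.
\end{proof}

\begin{remark}\label{rem:compare}
We check that Theorem~\ref{thm:2} implies~\eqref{eq:old4}. Write $a=\alpha(n,\kappa)$. We have $\tau'\le\tau$, and $J_\kappa(r)\ge ar$ for $r\le\tau'$; when $\kappa>0$ this follows from $J_\kappa(r)\ge\alpha_n\sn_\kappa r$. Hence $T\ge a\min\{r_0,\tau'\}$, and $r_0+T\ge\tau'$ gives $T\ge\frac{a\tau'}{a+1}$. This is twice the threshold in~\eqref{eq:old4} for $Y=M$. Since $J_k(h_Y)\le h_Y$, Theorem~\ref{thm:2} yields
\[
\dgh(X,Y)\ge\min\left\{ah_X-h_Y,\ \tfrac{a\tau'}{a+1}-h_Y\right\}.
\]
The bound~\eqref{eq:old4} is positive only if $h_Y<\frac12a\tau'$, and in that case $\frac{a\tau'}{a+1}-h_Y\ge\frac{a\tau'-2h_Y}{2a+2}$.
\end{remark}

\section{The constant cannot be improved}\label{sec:sharp}

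To prove Theorem~\ref{thm:3}, we must push a ball onto its boundary with small distortion. Earlier constructions for spheres use the Voronoi cells of a regular simplex~\cite{LMS}, and move points along arcs issuing from its vertices~\cite{KLM}. We instead take the positive part of a vector, and we need such arcs only on the negative orthant.

\subsection*{A map from the ball to the sphere}
Let $B^N\subseteq\R^N$ be the closed unit ball, and let $o=(1,\dots,1)/\sqrt N$.

\begin{lemma}\label{lem:fold}
Let $N\ge2$ and $\zeta=\arccos(-\frac1N)$. There is a map $\varphi\colon B^N\to S^{N-1}$ such that for all $\xi,\xi'\in B^N$, writing $\theta=\angle(\varphi(\xi),\varphi(\xi'))$, we have
\begin{enumerate}[(i)]
\item $\ip{\xi}{\varphi(\xi)}\ge-\frac1N$;
\item $\theta\le\zeta+|\xi-\xi'|$;
\item if $\ip\xi{\xi'}<0$, then $\angle(\xi,\xi')\le\max\{\frac\pi2+\theta,\ \angle(\xi,\varphi(\xi')),\ \angle(\varphi(\xi),\xi')\}$;
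\item $\angle(\varphi(\xi),o)\le\pi-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The construction.}
Write $\xi=\xi_+-\xi_-$, where $\xi_\pm$ are the coordinatewise positive and negative parts. If $\xi_+\ne0$, put $\varphi(\xi)=\xi_+/|\xi_+|$. Then (i) is clear, and (iv) holds because $\ip{\varphi(\xi)}{o}\ge\frac1{\sqrt N}$.

Otherwise $\xi=-z$, where $z$ has nonnegative coordinates. Choose an index $i$ for which $z_i$ is smallest. If $z_i\le\frac1N$, put $\varphi(\xi)=e_i$ and $\psi=0$. If $z_i>\frac1N$, define acute angles $\varepsilon<\beta$ by
\[
\sin\beta=\frac{z_i}{|z|}\le\frac1{\sqrt N},\qquad\sin\varepsilon=\sigma:=\frac1{N|z|}\ge\frac1N .
\]
Then $\angle(e_i,\xi)=\frac\pi2+\beta$. Let $\varphi(\xi)$ be the point at angle $\psi=\beta-\varepsilon$ from $e_i$ on the arc toward $\xi/|\xi|$. It makes the angle $\frac\pi2+\varepsilon$ with $\xi$, so $\ip\xi{\varphi(\xi)}=-\frac1N$. In both cases (i) holds and
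\begin{equation}\label{eq:psi}
\psi\le\arcsin\tfrac1{\sqrt N}-\arcsin\tfrac1N .
\end{equation}
As $\angle(e_i,o)=\frac\pi2-\arcsin\frac1{\sqrt N}$, this gives (iv).

\smallskip
\textbf{Estimates on the negative orthant.}
We claim that $\varphi(-z)=Ae_i-Bz$, where $A,B\ge0$ satisfy
\begin{equation}\label{eq:AB}
Az_i\le\tfrac1N+B|z|^2,\qquad B^2|z|^2+\tfrac{2B}N\le\tfrac1N,\qquad A^2\le\tfrac{N+1}N,\qquad B\le\tfrac{N+1}{4N},
\end{equation}
and that $\sin\psi\le\frac13$ if $N\ge3$. This is clear if $z_i\le\frac1N$, with $A=1$ and $B=0$. Otherwise, the formula for a point on a great circle arc gives
\[
A=\frac{\cos\varepsilon}{\cos\beta},\qquad b:=B|z|=\frac{\sin\psi}{\cos\beta}=\tan\beta\cos\varepsilon-\sigma .
\]
The first inequality in~\eqref{eq:AB} is (i). The third follows from $A^2\le(1-N^{-2})/(1-N^{-1})$. Since $\tan^2\beta\le\frac1{N-1}$, we have $(b+\sigma)^2\le\frac{1-\sigma^2}{N-1}$. Hence
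\[
b^2+2b\sigma\le\frac{1-N\sigma^2}{N-1}\le\frac1N,\qquad 4b\sigma\le\frac{1-\sigma^2}{N-1}\le\frac{N+1}{N^2}.
\]
As $b\sigma=B/N$, these are the second and fourth inequalities. Finally, $b^2+\frac{2b}N\le\frac1N$ forces $b\le\frac13$ when $N\ge3$, and $\sin\psi\le b$.

\smallskip
It remains to prove (ii) and (iii). Let $\delta=|\xi-\xi'|$. By symmetry there are three cases.

\smallskip
\textbf{Case I ($\xi_+\ne0$ and $\xi'_+\ne0$).}
Here $\theta\le\frac\pi2$, which gives (ii). Since $\xi'_-\perp\xi'_+$, we have $\ip{\xi_+}{\xi'_-}\le|\xi_+||\xi'_-|\sin\theta$, and likewise with the roles exchanged. So
\[
\ip\xi{\xi'}\ge-\bigl(|\xi_+||\xi'_-|+|\xi_-||\xi'_+|\bigr)\sin\theta\ge-|\xi||\xi'|\sin\theta .
\]
Thus $\angle(\xi,\xi')\le\frac\pi2+\theta$, which gives (iii).

\smallskip
\textbf{Case II ($\xi_+=0$ and $\xi'_+\ne0$).}
Let $\xi=-z$ and $v=\varphi(\xi')$. Since $\ip\xi v\le0$, we have
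\[
\ip\xi{\xi'}\ge\ip\xi{\xi'_+}=|\xi'_+|\ip\xi v\ge|\xi'|\ip\xi v,
\]
which gives (iii). Also $\ip zv\le\ip{\xi'-\xi}v\le\delta$, so $\cos\theta=Av_i-B\ip zv\ge-\frac12\delta$. If $\delta\le\frac\pi2$, this implies $\cos\theta\ge-\sin\delta$, and hence $\theta\le\frac\pi2+\delta$. If $\delta>\frac\pi2$, then (ii) is trivial.

\smallskip
\textbf{Case III ($\xi_+=\xi'_+=0$).}
Here $\ip\xi{\xi'}\ge0$, so only (ii) needs proof. Write $\varphi(\xi)=Ae_i-Bz$ and $\varphi(\xi')=A'e_j-B'z'$, with angles $\psi$ and $\psi'$. If $i=j$, then $\theta\le\psi+\psi'\le\frac\pi2$. So let $i\ne j$, in which case $\theta\le\frac\pi2+\psi+\psi'$. If $N=2$, then~\eqref{eq:psi} gives $\theta\le\frac\pi2+\frac\pi6=\zeta$.

Now let $N\ge3$. By~\eqref{eq:AB}, we have $A,A'\le\frac2{\sqrt3}$ and $B,B'\le\frac13$. Expand
\[
\cos\theta=-B'Az_i-BA'z'_j+BB'\ip z{z'}-\bigl[AB'(z'-z)_i+A'B(z-z')_j\bigr].
\]
Since $i\ne j$, the bracket is at most $\sqrt2\cdot\frac2{3\sqrt3}\,\delta\le\frac59\delta$. We use the first inequality of~\eqref{eq:AB}, together with $|z|^2+|z'|^2-\ip z{z'}\le\delta^2+|z||z'|$, to get
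\[
\cos\theta\ge-\tfrac{B+B'}N-BB'|z||z'|-BB'\delta^2-\tfrac59\delta .
\]
Next, $2BB'|z||z'|\le B^2|z|^2+B'^2|z'|^2$. So the second inequality of~\eqref{eq:AB} gives $\frac{B+B'}N+BB'|z||z'|\le\frac1N$. Therefore
\begin{equation}\label{eq:caseIII}
\cos\zeta-\cos\theta\le\tfrac19\delta^2+\tfrac59\delta .
\end{equation}
Suppose $\theta>\zeta+\delta$. We know that $\frac\pi2<\zeta<\theta\le\frac\pi2+2\arcsin\frac13$. So $\delta<1$, and the sine is at least $\cos(2\arcsin\frac13)=\frac79$ on $[\zeta,\theta]$. Then $\cos\zeta-\cos\theta>\frac79\delta$, contradicting~\eqref{eq:caseIII}.
\end{proof}

\subsection*{Balls in the model spaces}

\begin{proposition}\label{prop:ball}
Let $n\ge2$. Let $\bar B$ be a closed ball of radius $0<h\le\frac\pi{2\sqrt\kappa}$ in the $n$-dimensional model space of curvature $\kappa$, and let $D=2J_\kappa(h)$. There is a map $f\colon\bar B\to\partial\bar B$ such that, for all $x,x'\in\bar B$,
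\[
d(x,f(x))\le D\qquad\text{and}\qquad|d(f(x),f(x'))-d(x,x')|\le D .
\]
\end{proposition}

\begin{proof}
By scaling we may take $\kappa=1$, $0$, or $-1$. Let $g(r)$ be $\sin r$, $r$, or $\tanh r$, respectively. Let $p$ be the center of $\bar B$. For $x=\exp_p(r\omega)$ with $|\omega|=1$, define
\[
\xi=\frac{g(r)}{g(h)}\,\omega\in B^n,\qquad f(x)=\exp_p\bigl(h\,\varphi(\xi)\bigr),
\]
where $\varphi$ comes from Lemma~\ref{lem:fold} with $N=n$ and $\zeta=\arccos(-\frac1n)$. The map $x\mapsto g(r)\omega$ is an orthogonal projection, the identity, or the Klein model. Each is $1$-Lipschitz, so
\begin{equation}\label{eq:proj}
g(h)|\xi-\xi'|\le d(x,x').
\end{equation}

Let $L(\theta)$ be the distance between two boundary points whose directions make the angle $\theta$. Thus $\sn_\kappa\frac{L(\theta)}2=\sn_\kappa h\,\sin\frac\theta2$. The function $L$ is increasing, it is subadditive by the triangle inequality, and $L(\zeta)=D$. In the three cases, $L'(\theta)$ equals
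\[
\sin h\,\frac{\cos(\theta/2)}{\cos(L/2)},\qquad h\cos\tfrac\theta2,\qquad\tanh\tfrac L2\,\cot\tfrac\theta2 .
\]
We have $L(\theta)\le\theta$ in the first case and $L\le2h$ in the third. Hence $L'\le g(h)$ on $[\frac\pi2,\pi)$.

\smallskip
\emph{Displacement.} By the law of cosines and Lemma~\ref{lem:fold}(i), the distance $d=d(x,f(x))$ satisfies, respectively,
\begin{align*}
\cos d&=\cos r\cos h+\sin^2h\,\ip\xi{\varphi(\xi)}\ge\cos^2h-\tfrac1n\sin^2h=\cos D,\\
d^2&=r^2+h^2-2h^2\ip\xi{\varphi(\xi)}\le2h^2\left(1+\tfrac1n\right)=D^2,\\
\cosh d&=\cosh r\cosh h\,\bigl(1-\tanh^2h\,\ip\xi{\varphi(\xi)}\bigr)\le\cosh^2h+\tfrac1n\sinh^2h=\cosh D.
\end{align*}

\emph{Expansion.} Let $\theta=\angle(\varphi(\xi),\varphi(\xi'))$. By Lemma~\ref{lem:fold}(ii) and~\eqref{eq:proj},
\[
d(f(x),f(x'))=L(\theta)\le D+g(h)|\xi-\xi'|\le D+d(x,x').
\]

\emph{Contraction.} The third side of a hinge with sides at most $h$ is nondecreasing in the angle. When the angle is at least $\frac\pi2$, it is also nondecreasing in both sides. So if $\ip\xi{\xi'}\ge0$, then $d(x,x')\le L(\frac\pi2)\le D$. Otherwise $\gamma=\angle(\xi,\xi')>\frac\pi2$, and we apply Lemma~\ref{lem:fold}(iii). If $\gamma\le\frac\pi2+\theta$, then
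\[
d(x,x')\le L(\gamma)\le L(\tfrac\pi2)+L(\theta)\le D+d(f(x),f(x')).
\]
If $\gamma\le\angle(\xi,\varphi(\xi'))$, then
\[
d(x,x')\le d(x,f(x'))\le d(x,f(x))+d(f(x),f(x'))\le D+d(f(x),f(x')).
\]
The remaining case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(a) The closed ball of radius $h<\rho(M)$ about $p$ is convex, and hence isometric to a ball in the model space, with $h<\frac\pi{2\sqrt\kappa}$. Proposition~\ref{prop:ball} and Lemma~\ref{lem:corr} give $\dgh(X_h,M)\le J_\kappa(h)$. If $J_\kappa(h)\le T$, then Theorem~\ref{thm:2} with $Y=M$ gives the reverse inequality.

(b) In normal coordinates at $p$ the metric tensor is $\delta_{ij}+O(|x|^2)$. So distances between points of the closed ball of radius $h$ differ from their Euclidean values by $O(h^3)$. Using the map of Proposition~\ref{prop:ball} for $\kappa=0$ in these coordinates, Lemma~\ref{lem:corr} gives $\dgh(X_h,M)\le\alpha_nh+O(h^3)$. For small $h$, Theorem~\ref{thm:2} gives $\dgh(X_h,M)\ge J_\kappa(h)=\alpha_nh+O(h^3)$, where $\kappa$ is any upper curvature bound.
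\end{proof}

\begin{remark}
Both coefficients in the bound $\alpha_nh_X-\alpha_nh_Y$, which Theorem~\ref{thm:2} gives up to cubic terms, are optimal. Indeed, suppose $\dgh(X,Y)\ge ah_X-bh_Y$ for all sufficiently dense $X,Y\subseteq M$. Taking $Y=M$ and $X=X_h$ shows $a\le\alpha_n$, and taking $Y=X$ shows $b\ge a$. Proposition~\ref{prop:ball} also shows that the complement of a ball attains the bound $\dgh(X,\R^n)\ge\alpha_n\dH(X,\R^n)$ of~\cite{ABF}.
\end{remark}

\section{The case of the sphere}\label{sec:sphere}

On the sphere we can use linear averages in place of centers of mass. The surjectivity step below is the argument behind the quantitative Borsuk--Ulam theorem of Dubins and Schwarz~\cite{DS}, which was applied to Gromov--Hausdorff distances in~\cite{LMS}.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
(a) We may assume $\dgh(X,Y)+h_Y<\frac12\zeta_n$. Choose $u,s,x_i,y_i,\lambda_i$ as in Section~\ref{sec:free}, with $2(u+s)<\zeta_n$. The $x_i$ active at a point $p$ have pairwise distances less than $\zeta_n$. By Lemma~\ref{lem:cara} with $N=n+1$, their convex hull in $\R^{n+1}$ avoids $0$. So we can define a continuous map $F\colon S^n\to S^n$ by
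\[
F(p)=\frac{\sum\lambda_i(p)x_i}{|\sum\lambda_i(p)x_i|}.
\]

Suppose $F$ is not onto. Then the Borsuk--Ulam theorem gives $p$ with $F(p)=F(-p)$. So $0$ lies in the convex hull of the points $x_i$, for $i$ active at $p$, together with the points $-x_j$, for $j$ active at $-p$. For such $i$ and $j$, \eqref{eq:dis} gives $d(x_i,x_j)\ge\pi-2s-2u$, that is, $d(x_i,-x_j)\le2(u+s)$. All pairwise distances among these points are therefore less than $\zeta_n$, contradicting Lemma~\ref{lem:cara}. Hence $F$ is onto.

Let $z=F(p)$. By Carath\'eodory's theorem for cones, $z=w/|w|$ for a convex combination $w=\sum\mu_ix_i$ of at most $n+1$ active points. Let $r$ be the distance from $z$ to the nearest of them. Then $\cos r\ge\ip zw=|w|>0$. So $r<\frac\pi2$ and
\[
\sin^2r\le1-|w|^2=2\sum_{i,j}\mu_i\mu_j\sin^2\tfrac{d(x_i,x_j)}2 .
\]
Lemma~\ref{lem:JK} with $k=\kappa=1$ gives $J_1(r)\le J_1(s)+u$. Since $z$ is an arbitrary point of $S^n$, we obtain $J_1(h_X)\le J_1(s)+u$. Let $u\to\dgh(X,Y)$ and $s\to h_Y$.

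(b) Let $X_h=S^n\setminus B(p;h)$. The lower bound is (a) with $Y=S^n$. For the upper bound, note that $J_1(\pi-\zeta_n)=\frac12\zeta_n$, since the sines of both sides have square $\frac{n+2}{2(n+1)}$.

If $h\le\pi-\zeta_n$, we need $\dgh(X_h,S^n)\le J_1(h)$. This is Theorem~\ref{thm:3}(a) for $n\ge2$, and it is the inequality $\dgh\le\dH$ for $n=1$.

If $\pi-\zeta_n\le h\le\zeta_n$, we need $\dgh(X_h,S^n)\le\frac12\zeta_n$. Rotate so that $p=-o$, and restrict the map $\varphi$ of Lemma~\ref{lem:fold}, with $N=n+1$, to $S^n$. By (iv), it takes values in $X_h$. By (i), it moves each point by at most $\zeta_n$. By (ii), it increases distances by at most $\zeta_n$. By (iii), the triangle inequality, and the bound on displacement, it decreases distances by at most $\zeta_n$. Now apply Lemma~\ref{lem:corr}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:ball} also gives a short alternative proof of the bound $\dgh(S^n,S^{n+1})\le\frac12\zeta_n$, which was conjectured in~\cite{LMS} and proved by Kim, Lim, and M\'emoli~\cite{KLM}. Apply the proposition to a closed hemisphere of $S^{n+1}$, for which $D=\zeta_n$. The graph of $f$ together with the diagonal of the equator has distortion at most $\zeta_n$. As in~\cite{LMS}, adding the antipodal image of this relation does not change the distortion, and it produces a correspondence between $S^{n+1}$ and $S^n$.
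\end{remark}

\section{Conclusion and open questions}\label{sec:conclusion}

We have determined the optimal constant relating the two distances for dense subsets of any closed Riemannian manifold, and the optimal threshold for round spheres. We do not claim that the constants of Theorem~\ref{thm:1}, or the threshold $T$ of Theorem~\ref{thm:2}, are optimal in general. The following questions remain.

\begin{question}
Let $c_n$ be the supremum of those $c$ for which some $c'>0$ makes $\dgh(X,M)\ge\min\{c\,h_X,\ c'\rho(M)\}$ hold in all connected, closed $n$-manifolds. Theorems~\ref{thm:1} and~\ref{thm:3} give $\frac{n+1}{2n}\le c_n\le\sqrt{\frac{n+1}{2n}}$. What is $c_n$?
\end{question}

\begin{question}
What is the optimal density threshold for flat tori or for projective spaces? For $S^n$, the threshold $\frac12\zeta_n$ equals the filling radius. How generally does the filling radius play this role?
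\end{question}

\begin{question}
What is the least value of $\dgh(X,S^n)$ among subsets with $\dH(X,S^n)=h$, when $n\ge2$ and $h>\zeta_n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABF} H.~Adams, S.~A.~Bogatyi, F.~Frick, D.~A.~Ilyukhin, A.~O.~Ivanov, I.~N.~Mikhailov, A.~A.~Tuzhilin, and A.~A.~Vikhrov, \emph{Gromov--Hausdorff distance and Jung constant of finite-dimensional normed spaces}, arXiv:2607.18447, 2026.

\bibitem{AFMM} H.~Adams, F.~Frick, S.~Majhi, and N.~McBride, \emph{Hausdorff vs Gromov--Hausdorff distances}, arXiv:2309.16648, 2023.

\bibitem{AMMVZ} H.~Adams, S.~Majhi, F.~Manin, \v Z.~Virk, and N.~Zava, \emph{Lower bounding the Gromov--Hausdorff distance in metric graphs}, SoCG 2026, LIPIcs 367, 3:1--3:16; arXiv:2411.09182.

\bibitem{AKV} A.~Akopyan, R.~Karasev, and A.~Volovikov, \emph{Borsuk--Ulam type theorems for metric spaces}, arXiv:1209.1249, 2012.

\bibitem{Bohnenblust} F.~Bohnenblust, \emph{Convex regions and projections in Minkowski spaces}, Ann. of Math. 39 (1938), 301--308.

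\bibitem{BO} P.~Brahme and W.~Ott, \emph{Gromov--Hausdorff versus Hausdorff distances for Euclidean submanifolds with positive reach}, arXiv:2610.40286, 2026.

\bibitem{BBI} D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem{CE} J.~Cheeger and D.~Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{Dekster} B.~V.~Dekster, \emph{The Jung theorem in metric spaces of curvature bounded above}, Proc. Amer. Math. Soc. 125 (1997), 2425--2433.

\bibitem{Dibble} J.~Dibble, \emph{The convexity radius of a Riemannian manifold}, Asian J. Math. 21 (2017), 169--174; arXiv:1412.0341.

\bibitem{DS} L.~Dubins and G.~Schwarz, \emph{Equidiscontinuity of Borsuk--Ulam functions}, Pacific J. Math. 95 (1981), 51--59.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

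\bibitem{Gromov} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{Hopf} H.~Hopf, \emph{Eine Verallgemeinerung bekannter Abbildungs- und \"Uberdeckungss\"atze}, Portugaliae Math. 4 (1944), 129--139.

\bibitem{Karcher} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{KLM} D.~Kim, S.~Lim, and F.~M\'emoli, \emph{The Gromov--Hausdorff distance between consecutive spheres}, arXiv:2608.13264, 2026.

\bibitem{LS} U.~Lang and V.~Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{LMS} S.~Lim, F.~M\'emoli, and Z.~Smith, \emph{The Gromov--Hausdorff distance between spheres}, Geom. Topol. 27 (2023), 3733--3800.

\end{thebibliography}

\appendix

\section{Proof of the Hopf-type lemma}\label{app}

For completeness we prove Lemma~\ref{lem:hopf}, following Hopf's idea of sliding a pair of points along a geodesic.

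\begin{proof}[Proof of Lemma~\ref{lem:hopf}]
Suppose that $F(p)\ne F(q)$ whenever $d(p,q)=\ell$. The set $F(M)$ is a closed, nonempty, proper subset of the connected space $M$. So we can choose $p$ with $F(p)$ on its boundary. Let $K\subseteq T_pM$ be the closed ball of radius $\ell$. For $0\le t\le\frac12$, define $\Phi_t\colon K\to M\times M$ by
\[
\Phi_t(v)=\bigl(F(\exp_p((1-t)v)),\ F(\exp_p(-tv))\bigr).
\]
For $v\in\partial K$, the two arguments of $F$ are the ends of a geodesic of length $\ell<\inj(M)$, and so they are at distance $\ell$. Hence $\Phi_t(\partial K)$ misses the diagonal $\Delta$. The mod $2$ intersection number of $\Phi_t$ with $\Delta$ is therefore defined and independent of $t$.

For $t=0$, the second coordinate is the constant $F(p)$. We can slide it to a nearby point outside $F(M)$ without meeting the compact set $F(\exp_p\partial K)$. So the intersection number is $0$.

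For $t=\frac12$, the map has the form $v\mapsto(G(v),G(-v))$. After a uniformly small perturbation, $G$ is smooth and its derivative at $0$ is invertible, which makes the map transverse to $\Delta$ at $0$. By multijet transversality~\cite[Chapter~II]{GG}, a further small perturbation of $G$ makes it transverse to $\Delta$ at all $v\ne0$ as well. The preimage of $\Delta$ is then a finite set that contains $0$ and is invariant under $v\mapsto-v$. So the intersection number is $1$, a contradiction.
\end{proof}

\end{document}
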